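\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Near-Minimax Estimation via the Capacity-Achieving Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study noncausal estimation of a signal that is only known to lie in a set $\cS$. For causal estimation in continuous time, No and Weissman showed that the capacity-achieving prior on $\cS$ is least favorable and that its Bayesian filter is minimax. They also observed that the coincidence breaks down without causality. We prove that it survives up to universal constants, in finite and infinite dimension.

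In Gaussian noise, the posterior mean under the capacity-achieving prior has at most $10$ times the minimax risk on every compact convex or star-shaped set. On convex sets it is also within a constant of the local minimax risk at every signal, and the prior is least favorable up to a constant at any fixed lower signal-to-noise ratio (SNR). On an arbitrary compact set, its risk is at most a constant times the minimax risk at any fixed fraction of the SNR below $1/4$, and the threshold $1/4$ is sharp. Moreover, at every signal the true mean squared error is at most twice the expected posterior variance.

We prove analogous risk bounds for the Poisson channel and for i.i.d.\ observations. All of the results rest on a local form of the regret-capacity theorem that holds for every channel.
\end{abstract}

\section{Introduction}
Causal estimation is tied to information by exact identities. In \cite{duncan}, Duncan expressed the mutual information across the white Gaussian channel as a filtering error. In \cite{weissman} and \cite{atar}, the cost of a mismatched filter was identified with a relative entropy, for the Gaussian and Poisson channels respectively. In \cite{no}, No and Weissman used these identities to solve the minimax filtering problem. When the uncertainty set consists of deterministic signals, the capacity-achieving prior is least favorable and its Bayesian filter is minimax. They also pointed out that causality is essential: already for a bounded normal mean, the capacity-achieving and least favorable priors can differ. This leaves open whether maximizing information says anything about ordinary, noncausal estimation.

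The same question arises in statistics, where the capacity-achieving prior is the finite-sample form of Bernardo's reference prior \cite{bernardo}. Its classical justification is asymptotic, since in a smooth model of fixed dimension it leads to Jeffreys' prior \cite{clarke}. Mattingly et al.\ \cite{mattingly} advocated using it without passing to the limit. Abbott and Machta \cite{abbott} showed numerically that its posterior stays close to the data in high-dimensional models where Jeffreys' prior is badly biased. We know of no general theorem showing that this posterior has near-optimal frequentist error. The prior is defined implicitly and is usually discrete, so the prior mass conditions of posterior contraction theory \cite{ggv} are hard to check. Risk bounds in terms of the capacity itself, as in \cite{yang}, are too weak. For a normal mean in $[-A,A]$, the capacity grows like $\log A$ while the minimax risk stays below $1$.

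In this paper, we answer the question for every compact set of signals in Gaussian noise. On convex and star-shaped sets, the Bayesian estimator of the capacity-achieving prior is minimax within a factor of $10$. On arbitrary sets it can be far from minimax, and we determine the exact price, which is a factor of $4$ in SNR. We further show that the posterior cannot understate its own mean squared error by more than a factor of $2$, and that on convex sets the prior is nearly least favorable. No smoothness, dimension or entropy condition is imposed.

Near-minimax estimators for general convex sets have a short history. Chatterjee \cite{chatterjee} showed that least squares can be polynomially suboptimal, and asked for a general estimator that is minimax up to a universal constant. Neykov \cite{neykov} constructed one from nested packings and showed that it adapts to the true signal. Priors built from nets attain optimal rates under entropy conditions \cite{ggv}. These procedures are designed from the metric entropy of the problem. Our results concern a prior that is prescribed in advance, with no reference to a loss function.

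The main idea is to test the optimality conditions for capacity against the posterior averaged over the data. The averaged posterior is a familiar device for localizing PAC-Bayesian bounds \cite{catoni,khribch}. Information-theoretic risk bounds of that kind apply most directly to tempered posteriors, and they need assumptions on the prior \cite{zhang,khribch}. Here the optimality conditions replace both. They show that a large error at a signal is possible only if the averaged posterior is itself a difficult prior.

The paper proceeds as follows. Section \ref{sec:setting} fixes the setting, and Section \ref{sec:main} states and discusses the main results. Section \ref{sec:lf} treats the least favorable input. Proofs are given in Section \ref{sec:proof} and examples in Section \ref{sec:examples}. Section \ref{sec:conc} concludes.

\section{Problem Setting}\label{sec:setting}
Let $\{P_\theta:\theta\in\Lambda\}$ be a channel between standard Borel spaces, with output $Y$. Logarithms are natural. For a prior $\pi$ on $\Lambda$, let $\pi\otimes P$ be the joint law of input and output, let $Q_\pi=\int P_\theta\,\pi(d\theta)$ be the output law, and let
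\[
I(\pi)=\int D(P_\theta\|Q_\pi)\,\pi(d\theta),\qquad C=\sup_\pi I(\pi).
\]
A prior $w$ is \emph{capacity achieving} if $I(w)=C<\infty$.

Fix a prior $w$ with $I(w)<\infty$, and denote its posterior given $Y=y$ by $w_y$. Fix also a true parameter $\theta$ with $D(P_\theta\|Q_w)<\infty$. Define
\begin{equation}\label{eq:gap}
c_w=\operatorname*{ess\,inf}_{\theta'\sim w}D(P_{\theta'}\|Q_w),\qquad
\Delta(\theta)=D(P_\theta\|Q_w)-c_w .
\end{equation}
If $w$ is capacity achieving, then $c_w=C$ and $\Delta(\theta)\le0$ for every $\theta\in\Lambda$; see Lemma \ref{lem:kkt}.

Draw $Y\sim P_\theta$, and then draw $\tilde\Theta$ from $w_Y$. We write $\Gamma$ for the joint law of $(\tilde\Theta,Y)$ and
\[
\nu=\int w_y\,P_\theta(dy)
\]
for the law of $\tilde\Theta$. We call $\nu$ the \emph{averaged posterior} at $\theta$. When the parameter is a signal, we write $x$ and $\tilde X$ for $\theta$ and $\tilde\Theta$, and $\hat X=\int u\,w_Y(du)$ for the posterior mean.

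\section{Main Results}\label{sec:main}

\subsection{Minimax Noncausal Estimation Criterion}
In the Gaussian channel, $\Lambda=\cS$ is a compact subset of $L^2[0,T]$, and the output at SNR $s$ is
\[
dY_t=\sqrt{s}\,x_t\,dt+dW_t,\qquad 0\le t\le T,
\]
where $W$ is a standard Brownian motion. Taking $\cS$ in the span of $n$ orthonormal signals gives the sequence model $Y=\sqrt s\,x+Z$ in $\R^n$. The actual channel $P_x$ has $s=1$, and other values of $s$ serve only for comparison. Capacity is achieved, because $I(\pi)=\frac12\int\|x\|^2\pi(dx)-D(Q_\pi\|P_0)$ is bounded and weakly upper semicontinuous.

Let $I_s(\pi)$ and $\mmse_s(\pi)$ be the mutual information and the noncausal minimum mean squared error under the prior $\pi$ at SNR $s$. Our benchmark is the minimax risk
\[
R_s(\cS)=\inf_{\hat x}\sup_{x\in\cS}\E\|\hat x(Y)-x\|^2,\qquad R(\cS)=R_1(\cS),
\]
where $\hat x$ sees the whole output at SNR $s$. We also use the local benchmark
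\[
\rho(x,r)=\sup\Big\{\mmse_1(\pi):\ \pi(\cS)=1,\ \int\|u-x\|^2\pi(du)\le r\Big\},
\]
which is at most $R(\cS)$. The performance of $w$ at a true signal $x$ is described by
\[
B(x)=\E\|\hat X-x\|^2,\qquad V(x)=\E\|\tilde X-\hat X\|^2,\qquad M(x)=\E\|\tilde X-x\|^2 .
\]
These are the risk of the posterior mean, the expected posterior variance, and the risk of a posterior sample. They satisfy $M=B+V$.

\subsection{Statement of Results}

\begin{theorem}[Local Regret-Capacity]\label{thm:local}
For every channel, and for $w$ and $\theta$ as in Section \ref{sec:setting},
\begin{equation}\label{eq:local}
D(P_\theta\|Q_\nu)\le D(\Gamma\|\nu\otimes P)\le I(\nu)+\Delta(\theta).
\end{equation}
In particular, if $w$ is capacity achieving, then $D(\Gamma\|\nu\otimes P)\le I(\nu)$ at every $\theta\in\Lambda$.
\end{theorem}

In the remaining theorems, $w$ is capacity achieving.

\subsubsection{Gaussian Channel}
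Recall that $\cS$ is star-shaped about $x_0$ if it contains the segment from $x_0$ to each of its points.

\begin{theorem}[Arbitrary Sets]\label{thm:any}
For every compact $\cS$, every $x\in\cS$ and every $0<s<1/4$,
\begin{equation}\label{eq:any}
M(x)\le\frac{5-4s}{1-4s}\,\mmse_s(\nu)\le\frac{5-4s}{1-4s}\,R_s(\cS).
\end{equation}
The threshold $1/4$ is sharp. For every $s>1/4$ there are finite sets $\cS_N$, with capacity-achieving priors, such that $R_s(\cS_N)\to0$ while $\max_{x\in\cS_N}B(x)\to\infty$.
\end{theorem}

\begin{theorem}[Near-Minimaxity]\label{thm:star}
If $\cS$ is compact and star-shaped about some point, then for every $x\in\cS$,
\[
B(x)\le10\,R(\cS),\qquad M(x)\le17\,R(\cS).
\]
If $\cS$ is convex, then both bounds hold with $\rho(x,M(x))$ in place of $R(\cS)$.
\end{theorem}

\begin{theorem}[Posterior Variance]\label{thm:var}
For every compact $\cS$ and every $x\in\cS$,
\[
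B(x)\le2\,V(x).
\]
\end{theorem}

\subsubsection{Poisson Channel and I.I.D.\ Observations}
In the Poisson channel, $\cS$ is a Borel set of nonnegative intensities in $L^1[0,T]$, and $P_x$ is the law of a Poisson process with intensity $x$. We use the natural loss of \cite{atar} and the Hellinger loss,
\[
\ell(x,u)=\int_0^T\Big(x_t\log\frac{x_t}{u_t}-x_t+u_t\Big)dt=D(P_x\|P_u),\qquad
d^2(x,u)=\int_0^T(\sqrt{x_t}-\sqrt{u_t})^2dt .
\]
Let $R^{\rm P}_s(\cS)$ be the minimax risk under the loss $\ell(x,\hat x)$ when a process of intensity $sx$ is observed.

For i.i.d.\ observations, $P_\theta=p_\theta^{\otimes n}$. We write $h^2(p,q)=\int(\sqrt{dp}-\sqrt{dq})^2$. Let $r_m=\inf_{\hat p}\sup_\theta\E D(p_\theta\|\hat p)$ be the minimax risk of estimators that use $m$ observations.

\begin{theorem}\label{thm:poisson}
Let $\kappa\ge1$.
\begin{enumerate}
\item In the Poisson channel, suppose that $\ell\le\kappa d^2$ on $\cS\times\cS$, and let $s=1/(32\kappa)$. Then for every $x\in\cS$,
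\[
\E\,d^2(x,\tilde X)\le32\,R^{\rm P}_s(\cS),\qquad \E\,\ell(x,\hat X)\le32\kappa\,R^{\rm P}_s(\cS).
\]
\item For i.i.d.\ observations, suppose that $D(p_{\theta'}\|p_\theta)\le\kappa h^2(p_{\theta'},p_\theta)$ on $\Lambda\times\Lambda$, and let $m=\lfloor n/(32\kappa)\rfloor$. Then for every $\theta\in\Lambda$,
\[
\E\,h^2(p_\theta,p_{\tilde\Theta})\le32\,r_m .
\]
\end{enumerate}
\end{theorem}

\subsection{Discussion}\label{sec:disc}
The regret-capacity theorem of \cite{no} says that the filter built from $w$ has regret at most $I(w)$ at every $\theta$. Theorem \ref{thm:local} says that this property passes to the averaged posterior: the filter built from $\nu$ has regret at most $I(\nu)$ at $\theta$. The gain is that $I(\nu)$ only reflects the part of the model near $\theta$.

By Theorem \ref{thm:star}, one prior is exactly minimax for filtering and minimax within a factor of $10$ for smoothing. The bound on $M$ and Markov's inequality show that the whole posterior contracts at the minimax rate, with no logarithmic loss. The second statement is a guarantee at each individual signal. If the posterior has error $M(x)$ at $x$, then priors within mean squared distance $M(x)$ of $x$ force an error of the same order on every estimator.

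Theorem \ref{thm:var} concerns the uncertainty that the posterior reports. For any prior, $B$ and $V$ agree on average over that prior. At a fixed signal they can differ greatly, and frequentist and Bayesian error assessments are known to disagree in infinite dimension \cite{freedman}. For the capacity-achieving prior, $B\le2V$ holds at every signal, including those outside its support. This is a statement about expectations, and we make no claim about the coverage of credible sets.

Exact optimization of the prior is not needed. For any prior on $\cS$, the proofs give
\[
M(x)\le9R_{1/8}(\cS)+8\Delta(x),\qquad B(x)\le2V(x)+2\Delta(x).
\]
The gap $\Delta$ is close to the ``bias pressure'' of \cite{abbott}, which has the mean in place of the essential infimum in \eqref{eq:gap}. On the other hand, a nearly minimax filter is not enough; see Section \ref{ex:filter}.

The hypothesis of Theorem \ref{thm:poisson} is the comparison between relative entropy and Hellinger distance used in \cite{yang}. It holds when ratios of intensities or densities are bounded. Section \ref{ex:kappa} shows that it cannot simply be dropped.

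\section{Least Favorable Input}\label{sec:lf}
So far we have bounded the error of the Bayesian estimator. We now show that the capacity-achieving prior is also nearly the most difficult one. Throughout this section, the channel is Gaussian and $\cS$ is compact and convex.

\subsection{Notation and Definitions}
\begin{definition}
A random signal $U$ is \emph{sub-Gaussian} if $\E e^{\ip{U-\E U}{h}}\le e^{\|h\|^2/2}$ for all $h\in L^2[0,T]$. Let $G(\cS)$ be the supremum of $\E\|U-\E U\|^2$ over sub-Gaussian $U$ with values in $\cS$.
\end{definition}

\begin{lemma}\label{lem:subg}
$R(\cS)\le100\,G(\cS)$.
\end{lemma}
The proof is in Appendix \ref{app:subg}.

\subsection{Relation to the Least Favorable Input}
\begin{theorem}\label{thm:lf}
If $w$ is capacity achieving, then for every $0<s<1$,
\[
\frac{1-s}{1250}\,R(\cS)\le\mmse_s(w)\le\sup_\pi\mmse_s(\pi)\le\frac{R(\cS)}{s}.
\]
\end{theorem}

\begin{proof}
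We use the standard facts \eqref{eq:golden}--\eqref{eq:shrink}, which are recalled in Section \ref{sec:prelim}. The last inequality follows from \eqref{eq:shrink}. For the first, choose $b\in(0,1)$ with $\sqrt s=(1-b)/(1+b^2)$, and put $a=1-b$ and $\beta=1/(1+b^2)$. Let $X\sim w$. Let $U$ be an independent sub-Gaussian signal in $\cS$, with law $\pi$ and $\sigma^2=\E\|U-\E U\|^2$. Send $aX+bU\in\cS$ through the channel, and let $Y$ be the output with the known drift $b\,\E U$ removed. Then
\begin{equation}\label{eq:super}
C\ge I(X,U;Y)=I(X;Y)+I_{b^2}(\pi).
\end{equation}

Consider the second term. By \eqref{eq:dv} and sub-Gaussianity, a law $\pi'$ with mean $v$ satisfies $D(\pi'\|\pi)\ge\|v-\E U\|^2/2$. Applying this to the posterior at SNR $t$ gives $I_t(\pi)\ge(\sigma^2-\mmse_t(\pi))/2$. Since $I_t(\pi)\le t\sigma^2/2$, we get $\mmse_t(\pi)\ge(1-t)\sigma^2$. Hence $I_{b^2}(\pi)\ge b^2\sigma^2/4$ by \eqref{eq:immse}.

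For the first term, we treat $U$ as noise and use a Gaussian decoding metric, as in \cite{lapidoth}. Apply \eqref{eq:dv} to the posterior of $X$ and the function $u\mapsto\beta(a\ip{u}{Y}-a^2\|u\|^2/2)$. Writing $e=u-X$, we obtain
\begin{align*}
I(X;Y)&\ge-\E\log\int\exp\Big(\beta a\ip{e}{W}+\beta ab\ip{e}{U-\E U}-\tfrac12\beta a^2\|e\|^2\Big)w(du)\\
&\ge-\E\log\int\exp\Big(\beta a\ip{e}{W}-\tfrac12(\beta-\beta^2b^2)a^2\|e\|^2\Big)w(du)=I_s(w).
\end{align*}
The second inequality is Jensen's inequality in $U$ followed by sub-Gaussianity. The equality holds because $\beta-\beta^2b^2=\beta^2$ and $\beta a=\sqrt s$.

Since $C=I_1(w)$, \eqref{eq:super} and \eqref{eq:immse} now give
\[
\frac{b^2}{4}G(\cS)\le I_1(w)-I_s(w)\le\frac{1-s}{2}\,\mmse_s(w).
\]
Finally, $1-s\le2(1-\sqrt s)=2b(1+b)/(1+b^2)\le5b/2$. Thus $\mmse_s(w)\ge\frac{2}{25}(1-s)G(\cS)$, and Lemma \ref{lem:subg} completes the proof.
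\end{proof}

\section{Proof}\label{sec:proof}

\subsection{Preliminaries}\label{sec:prelim}
\subsubsection{Standard Identities}
For every prior $\pi$ and every law $Q$ on the output space,
\begin{equation}\label{eq:golden}
\int D(P_\theta\|Q)\,\pi(d\theta)=I(\pi)+D(Q_\pi\|Q)\ge I(\pi).
\end{equation}
The Donsker--Varadhan inequality states that, for $P$-integrable $f$,
\begin{equation}\label{eq:dv}
\E_Pf\le D(P\|Q)+\log\E_Qe^f.
\end{equation}
In the Gaussian channel, $D(P_u\|P_v)=\|u-v\|^2/2$ and $\mmse_t(\pi)$ is nonincreasing in $t$. For inputs of finite mean energy, the I-MMSE relation \cite{gsv} states that
\begin{equation}\label{eq:immse}
I_s(\pi)=\frac12\int_0^s\mmse_t(\pi)\,dt.
\end{equation}
If $X\sim\pi$ and $\pi_s$ is the law of $x_0+\sqrt s(X-x_0)$, then rescaling gives
\begin{equation}\label{eq:shrink}
\mmse_s(\pi)=\mmse_1(\pi_s)/s .
\end{equation}
When $s\le1$ and $\cS$ is star-shaped about $x_0$, the law $\pi_s$ is again a prior on $\cS$.

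\subsubsection{Optimality Conditions}
Part 1 of the next lemma is classical \cite{kemperman,haussler}. We include its short proof.

\begin{lemma}\label{lem:kkt}
\begin{enumerate}
\item If $w$ is capacity achieving, then $D(P_\theta\|Q_w)\le C$ for all $\theta$, with equality $w$-almost everywhere.
\item For every $w$ and every prior $\pi\ll w$, we have $c_w\le I(\pi)+D(\pi\|w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi_t=(1-t)w+t\delta_\theta$. By \eqref{eq:golden}, $C\ge I(\pi_t)\ge(1-t)C+tD(P_\theta\|Q_{\pi_t})$. Hence $D(P_\theta\|Q_{\pi_t})\le C$, and lower semicontinuity as $t\downarrow0$ gives $D(P_\theta\|Q_w)\le C$. The $w$-average of the left side is $C$, which proves Part 1. For Part 2, \eqref{eq:golden} and data processing give
\[
c_w\le\int D(P_\theta\|Q_w)\,\pi(d\theta)=I(\pi)+D(Q_\pi\|Q_w)\le I(\pi)+D(\pi\|w).\qedhere
\]
\end{proof}

\subsubsection{Stein's Identity}
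In the Gaussian channel with true signal $x$, let $W_t=Y_t-\int_0^tx_r\,dr$ be the noise, and let $U=\tilde X-x$. We write $\ip{v}{W}$ for a jointly measurable version of the Wiener integral $\int_0^Tv_t\,dW_t$. The posterior is
\begin{equation}\label{eq:post}
\frac{dw_Y}{dw}(u)=\frac{L_u}{\bar L},\qquad
L_u=e^{\ip{u-x}{W}-\|u-x\|^2/2},\qquad
\bar L=\int L_u\,w(du)=\frac{dQ_w}{dP_x}.
\end{equation}

\begin{lemma}\label{lem:stein}
For every prior $w$ on $\cS$, the density of $\Gamma$ with respect to the product measure $w\times P_x$ is square integrable, and $\E\ip{U}{W}=V(x)$.
\end{lemma}
This is Stein's identity \cite{stein}. Appendix \ref{app:stein} verifies it in infinite dimension. The first assertion also makes all the Wiener integrals below integrable.

\subsection{Proof of Theorem \ref{thm:local}}
\begin{proof}
The laws $\Gamma$ and $w\otimes P$ have the same conditional law $w_y$ of the parameter given the output. Their output marginals are $P_\theta$ and $Q_w$. We apply the chain rule twice, conditioning first on the output and then on the parameter:
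\[
D(P_\theta\|Q_w)=D(\Gamma\|w\otimes P)=D(\nu\|w)+D(\Gamma\|\nu\otimes P).
\]
The left side is finite, so $\nu\ll w$. Lemma \ref{lem:kkt} gives $D(\nu\|w)\ge c_w-I(\nu)$, which is the second inequality in \eqref{eq:local}. The first follows by passing to output marginals.
\end{proof}

\subsection{Proof of Theorem \ref{thm:any}}
\begin{proof}
Write $M=M(x)$ and $\cD=D(\Gamma\|\nu\otimes P)$. We first prove that, for any prior $w$,
\begin{equation}\label{eq:self}
M\le\mmse_1(\nu)+8I(\nu)+4\Delta(x).
\end{equation}
Send $\tilde X$ through an independent copy of the channel, and call the output $Y'$. Then $W-\tilde X-Y'$ is a Markov chain, so $I(W;Y')\le I(\nu)$. Put
\[
\bar U=\E[U\mid Y'],\qquad\alpha^2=\E\|\bar U\|^2=M-\mmse_1(\nu),\qquad\xi=\E\ip{\bar U}{W}.
\]
We bound $\xi$ from both sides.

First, compare the law of $(Y',W)$ with the product of its marginals. Under the product, the exponential of $\lambda\ip{\bar U}{W}-\lambda^2\|\bar U\|^2/2$ has mean one. By \eqref{eq:dv}, $\lambda\xi-\lambda^2\alpha^2/2\le I(\nu)$ for all real $\lambda$. Therefore
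\begin{equation}\label{eq:up}
\xi\le\alpha\sqrt{2I(\nu)}.
\end{equation}

Second, compare the law of $(\tilde X,Y',Y)$ with the law under which $\tilde X\sim\nu$ and $Y,Y'$ are conditionally independent outputs for the input $\tilde X$. The relative entropy between these laws is $\cD$. Under the second law, $W_t-\int_0^tU_r\,dr$ is a Brownian motion independent of $(\tilde X,Y')$. Hence the exponential of
\[
\lambda\big(\ip{\bar U}{U}-\ip{\bar U}{W}\big)-\lambda^2\|\bar U\|^2/2
\]
has mean one under that law. Since $\E\ip{\bar U}{U}=\alpha^2$, \eqref{eq:dv} gives $\lambda(\alpha^2-\xi)-\lambda^2\alpha^2/2\le\cD$ for all $\lambda$. Therefore
\begin{equation}\label{eq:down}
\alpha^2-\xi\le\alpha\sqrt{2\cD}.
\end{equation}
Adding \eqref{eq:up} and \eqref{eq:down} yields $\alpha\le\sqrt{2I(\nu)}+\sqrt{2\cD}$, so $\alpha^2\le4I(\nu)+4\cD$. Theorem \ref{thm:local} now gives \eqref{eq:self}.

The constant estimate $x$ shows that $\mmse_t(\nu)\le M$ for all $t$. By \eqref{eq:immse}, $2I(\nu)\le sM+(1-s)\mmse_s(\nu)$. Substituting this and $\mmse_1(\nu)\le\mmse_s(\nu)$ into \eqref{eq:self}, we get
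\[
(1-4s)M\le(5-4s)\,\mmse_s(\nu)+4\Delta(x).
\]
For a capacity-achieving prior $\Delta(x)\le0$, and a Bayes risk never exceeds the minimax risk. This proves \eqref{eq:any}.

It remains to prove sharpness. Since $R_s$ is nonincreasing in $s$, we may assume $1/4<s\le1$. Fix $\gamma$ with $1/8<\gamma<s/2$. Let $A^2=(\log N)/\gamma$ and
\[
\cS_N=\{0,Ae_1,\dots,Ae_N\}\subset\R^N .
\]
Fix $\tau$ with $\sqrt{2\gamma}<\tau<\sqrt s$. Decode $Ae_i$ if $Y_i$ is the only coordinate above $\tau A$, and decode $0$ otherwise. At any SNR of at least $s$, the error probability is at most
\[
Ne^{-\tau^2A^2/2}+e^{-(\sqrt s-\tau)^2A^2/2},
\]
which is exponentially small in $A^2$. The loss is at most $2A^2$, so $R_s(\cS_N)\to0$.

Let $w$ be uniform on the $N$ nonzero signals. By symmetry, $D(P_x\|Q_w)=I(w)$ at each of them. The decoder above and Fano's inequality give $I(w)\ge(1-o(1))\log N$. Since $\E\max_iZ_i=(1+o(1))\sqrt{2\log N}$,
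\[
D(P_0\|Q_w)=-\E\log\frac1N\sum_ie^{AZ_i-A^2/2}
\le\log N-\Big(\sqrt{2\gamma}-\frac12-o(1)\Big)A^2 .
\]
This is less than $I(w)$ for large $N$, because $\gamma>1/8$. By \eqref{eq:golden}, $w$ is then capacity achieving. At $x=0$ we have $M=A^2$, and Lemma \ref{lem:stein} gives $V\le A\,\E\max_iZ_i\le\sqrt{2\gamma}\,A^2$. Hence $B(0)\ge(1-\sqrt{2\gamma})A^2\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:star} and \ref{thm:var}}
\begin{proof}
We omit the argument $x$ from $B$, $V$ and $M$. By \eqref{eq:post} and Lemma \ref{lem:stein},
\[
\E D(w_Y\|w)=\E\ip{U}{W}-\frac M2-\E\log\bar L=\frac{V-B}{2}+D(P_x\|Q_w).
\]
Lemma \ref{lem:kkt} gives $D(w_Y\|w)\ge c_w-I(w_Y)$. Hence
\begin{equation}\label{eq:BV}
B-V\le2\,\E I(w_Y)+2\Delta(x).
\end{equation}
Apply \eqref{eq:golden} to $\pi=w_Y$, first with $Q=P_{\hat X}$ and then with $Q=Q_\nu$, and take expectations. This gives
\begin{equation}\label{eq:Ipost}
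\E I(w_Y)\le\min\{V/2,\ I(\nu)\}.
\end{equation}
The first bound and \eqref{eq:BV} prove Theorem \ref{thm:var}.

For Theorem \ref{thm:star}, let $\rho=R(\cS)$ in the star-shaped case, and let $\rho=\rho(x,M)$ in the convex case. Use \eqref{eq:shrink} with $x_0$ equal to the center of $\cS$ in the first case, and with $x_0=x$ in the second. In both cases,
\[
\mmse_s(\nu)\le\min\{M,\ \rho/s\},\qquad0<s\le1 .
\]
If $M\le\rho$ there is nothing to prove, and if $\rho=0$ then \eqref{eq:self} forces $M=0$. Otherwise let $t=M/\rho>1$. Integrating in \eqref{eq:immse} gives
\[
2I(\nu)\le\rho\,(1+\log t),
\]
and \eqref{eq:self} becomes $t\le5+4\log t$. The function $t-4\log t$ increases on $[4,\infty)$ and exceeds $5$ at $t=16.2$. Thus $M<16.2\,\rho$. Finally, \eqref{eq:BV} and the second bound in \eqref{eq:Ipost} give
\[
2B=M+(B-V)\le M+2I(\nu)\le(16.2+1+\log16.2)\,\rho<20\,\rho.\qedhere
\]
\end{proof}

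\subsection{Proof of Theorem \ref{thm:poisson}}
The following lemma replaces \eqref{eq:up} and \eqref{eq:down}.

\begin{lemma}\label{lem:product}
Suppose that $P_\theta=P_{\theta,1}\times\cdots\times P_{\theta,n}$ for all $\theta$. Let $\Gamma$ be any joint law of $(\tilde\Theta,Y)$ with marginals $\nu$ and $P_\theta$. Then
\[
\Big(\E\sum_{i=1}^nh^2(P_{\theta,i},P_{\tilde\Theta,i})\Big)^{1/2}\le3\sqrt{I(\nu)}+\sqrt{D(\Gamma\|\nu\otimes P)} .
\]
\end{lemma}
\begin{proof}
Let $Y'\sim P_{\tilde\Theta}$ be conditionally independent of $Y$ given $\tilde\Theta$. For two sequences $F=(F_i)$ and $F'=(F_i')$ of random laws, put $\delta(F,F')^2=\E\sum_ih^2(F_i,F_i')$. By Minkowski's inequality, $\delta$ satisfies the triangle inequality. Define
\[
F_i=\mathrm{law}(Y_i\mid\tilde\Theta,Y^{i-1}),\qquad
H_i=\mathrm{law}(Y_i\mid Y',Y^{i-1}),\qquad
K_i=\mathrm{law}(Y_i'\mid Y_1',\dots,Y_{i-1}').
\]
The inequality $h^2\le D$ and the chain rule give
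\[
\delta(F,P_{\tilde\Theta})^2\le D(\Gamma\|\nu\otimes P),\qquad
\delta(H,P_\theta)^2\le I(Y;Y')\le I(\nu),\qquad
\delta(P_{\tilde\Theta},K)^2\le I(\nu).
\]
By conditional independence, $H_i=\E[F_i\mid Y',Y^{i-1}]$. Since $K_i$ is a function of $Y'$ and $h^2$ is convex, $\delta(H,K)\le\delta(F,K)$. Therefore
\begin{align*}
\delta(P_\theta,P_{\tilde\Theta})&\le\delta(P_\theta,H)+\delta(F,K)+\delta(K,P_{\tilde\Theta})\\
&\le\delta(P_\theta,H)+\delta(F,P_{\tilde\Theta})+2\delta(K,P_{\tilde\Theta}),
\end{align*}
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
We begin with i.i.d.\ observations. Let $\eta=\E h^2(p_\theta,p_{\tilde\Theta})$. Lemma \ref{lem:product} and Theorem \ref{thm:local} give $n\eta\le16I(\nu)$. To bound $I(\nu)$, split the sample after $m$ observations and use the chain rule. Apply \eqref{eq:golden} to the first part with $Q=p_\theta^{\otimes m}$. Apply it conditionally to the second part with $Q=\hat p^{\otimes(n-m)}$, where $\hat p$ is any estimator based on the first part. Taking the infimum over $\hat p$ gives
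\[
I(\nu)\le m\,\E D(p_{\tilde\Theta}\|p_\theta)+(n-m)r_m\le m\kappa\eta+nr_m .
\]
Since $16m\kappa\le n/2$, we obtain $\eta\le32r_m$.

For the Poisson channel, partition $[0,T]$ into $2^k$ equal cells. The cell counts form a product channel. By data processing, Lemma \ref{lem:product} and Theorem \ref{thm:local}, the expected sum of squared Hellinger distances between the count laws under $x$ and $\tilde X$ is at most $16I(\nu)$. For intensities $x$ and $u$ with cell integrals $\lambda_i$ and $\lambda_i'$, this sum equals
\[
\sum_i2\Big(1-e^{-(\sqrt{\lambda_i}-\sqrt{\lambda_i'})^2/2}\Big).
\]
As $k\to\infty$, the cell integrals tend to zero uniformly, and the cell averages converge to $x$ and $u$ in $L^1$. Hence the sum converges to $d^2(x,u)$. By Fatou's lemma,
\[
\eta:=\E d^2(x,\tilde X)\le16I(\nu)<\infty .
\]
A process of intensity $u$ is the superposition of independent processes of intensities $su$ and $(1-s)u$. The same splitting argument therefore gives
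\[
I(\nu)\le s\,\E\ell(\tilde X,x)+(1-s)R^{\rm P}_s(\cS)\le s\kappa\eta+R^{\rm P}_s(\cS).
\]
With $s=1/(32\kappa)$, this yields $\eta\le32R^{\rm P}_s(\cS)$. Finally, $\ell$ is convex in its second argument, so $\E\ell(x,\hat X)\le\E\ell(x,\tilde X)\le\kappa\eta$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Gaussian Channel and Sparse Signal}
The main example of \cite{no} is the set of signals with at most $k$ nonzero coefficients among $n$ and energy at most $nP$. This set is not convex, but it is star-shaped about $0$. By Theorem \ref{thm:star}, the prior of the exact minimax filter gives a smoother with at most $10$ times the minimax risk, for all $n$, $k$ and $P$. The risk of this smoother is therefore $O(k\log(en/k))$ uniformly in $P$ \cite{rwy}, although the capacity is unbounded in $P$.

\subsection{Gaussian Channel and Monotone Signal}
Let $\cS\subset\R^n$ be compact and convex. The statistical dimension of its tangent cone at $x$ is
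\[
\mathrm{sdim}(x)=\E\Big[\big(\sup\{\ip{v}{Z}:\ v\in\mathrm{cone}(\cS-x),\ \|v\|\le1\}\big)^2\Big].
\]
Since $\hat X\in\cS$, Lemma \ref{lem:stein} and the Cauchy--Schwarz inequality give $V=\E\ip{\hat X-x}{Z}\le\sqrt{B\,\mathrm{sdim}(x)}$. By Theorem \ref{thm:var},
\[
B(x)\le4\,\mathrm{sdim}(x).
\]
Up to the factor $4$, this is the adaptive risk bound known for least squares \cite{bellec}. For example, let $\cS$ consist of the nondecreasing sequences with values in a bounded interval. If $x$ has $k$ constant pieces, then $\mathrm{sdim}(x)\le k\log(en/k)$ \cite{bellec}. The capacity-achieving prior thus adapts to piecewise constant signals without being designed to.

\subsection{Poisson Channel with Dark Current and Peak Constraint}
Let $\cS$ be a convex set of intensities with values in $[a,A]$, where $a>0$, and suppose that capacity is achieved. The constant signals of \cite{no} are a special case. For intensities in this range,
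\[
\frac{\|x-u\|^2}{2A}\le\ell(x,u)\le\frac{\|x-u\|^2}{2a}\le\frac{2A}{a}\,d^2(x,u),
\]
so we may take $\kappa=2A/a$. Fix $x_0\in\cS$. Given a process of intensity $sx$, add an independent process of intensity $(1-s)x_0$. The result has intensity $u=sx+(1-s)x_0\in\cS$. From an estimate $\hat u$, form $\hat x=(\hat u-(1-s)x_0)/s$, clipping both estimates to $[a,A]$. This shows that $R^{\rm P}_s(\cS)\le(A/a)s^{-2}R^{\rm P}_1(\cS)$. By Theorem \ref{thm:poisson}, $\hat X$ is minimax for the natural loss up to a factor that depends only on $A/a$.

\subsection{A Nearly Minimax Filter Is Not Enough}\label{ex:filter}
Let $\cS=[-A,A]\subset\R$ with $A\ge1$, and let $w$ be the equal mixture of $\delta_0$ and the uniform law. Let $\phi$ be the standard normal density. For $x\in\cS$, the output density at $x+z$ is at least $\phi(|z|+1)/(4A)$. Hence $\sup_xD(P_x\|Q_w)\le\log A+O(1)$. The uniform prior shows that $C\ge\log A-O(1)$. The filter built from $w$ is therefore minimax up to an additive constant.

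Now take $x=\sqrt{\log A}$. On the event $|Y-x|\le1$ we have $|\hat X|\le(|Y|+1)/(2A\phi(Y))$, which tends to zero as $A\to\infty$. Thus $B(x)$ grows at least in proportion to $\log A$, while $R(\cS)\le1$.

\subsection{Unbounded Likelihood Ratios}\label{ex:kappa}
Consider $n$ i.i.d.\ observations from $p_0=\delta_0$ or from $p_i=(\delta_0+\delta_i)/2$, where $1\le i\le N=4^n$. Let $w$ be uniform on $\{1,\dots,N\}$. Then
\[
D(P_0\|Q_w)=n\log2\le(1-2^{-n})\log N=I(w),
\]
so $w$ is capacity achieving. At $\theta=0$, every posterior sample has squared Hellinger error $2-\sqrt2$.

Yet the model is easy. Given $m$ observations, report $p_i$ if a symbol $i\ge1$ occurs. Otherwise report $(1-2^{-m})\delta_0+2^{-m}\mathrm{Unif}\{1,\dots,N\}$. This gives $r_m=O((n+m)2^{-m})$, which tends to zero whenever $m$ is a fixed fraction of $n$.

\section{Conclusions}\label{sec:conc}
We showed that the agreement between channel capacity and minimax estimation extends beyond causal filtering. On every compact convex set in Gaussian noise, the capacity-achieving prior yields an estimator that is minimax within a factor of $10$, both globally and locally. The prior is also least favorable up to a constant at any fixed lower SNR. On arbitrary compact sets the price is a factor of $4$ in SNR, and the posterior variance accounts for at least half of the true error. Similar risk bounds hold for Poisson and i.i.d.\ observations.

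Apart from the threshold $1/4$, we do not claim that our constants are optimal. The endpoints $s=1/4$ in Theorem \ref{thm:any} and $s=1$ in Theorem \ref{thm:lf} are not covered, and we have not addressed the computation of the prior. Theorem \ref{thm:local} also applies to the classes of stochastic signals and the feedback laws of \cite{no}. Turning it into a risk bound in those settings remains open.

\appendices
\section{Proof of Lemma \ref{lem:subg}}\label{app:subg}
Let $w$ be capacity achieving, fix $x\in\cS$, and write $M=M(x)$. By \eqref{eq:immse}, $\mmse_1(\nu)\le2I(\nu)$. Hence \eqref{eq:self} gives $M\le10I(\nu)$. We bound $I(\nu)$ by decomposing $\nu$ with the optimal test channel of rate-distortion theory \cite{csiszar}.

Let $\lambda=1/10$. For a probability measure $\mu$ on $\cS$, put
\[
f_\mu(u)=\int e^{-\lambda\|u-v\|^2/2}\mu(dv),\qquad\Phi(\mu)=\int\log f_\mu\,d\nu .
\]
The functional $\Phi$ is weakly continuous, so it has a maximizer $\mu$. Differentiating in the direction of $\delta_v$ shows that
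\[
g(v):=\int\frac{e^{-\lambda\|u-v\|^2/2}}{f_\mu(u)}\,\nu(du)\le1\qquad\text{for all }v\in\cS .
\]
Since $\int g\,d\mu=1$, we have $g=1$ $\mu$-almost everywhere. Projecting $v$ onto the convex set $\cS$ does not increase its distance to any point of $\cS$. Hence $g\le1$ on all of $L^2[0,T]$.

Let $(X,X^\circ)$ have density $e^{-\lambda\|u-v\|^2/2}/f_\mu(u)$ with respect to $\nu\times\mu$. Its marginals are $\nu$ and $\mu$. For $\mu$-almost every $v$, the inequality $g(v+h/\lambda)\le1$ reads
\[
\E\big[e^{\ip{X-v}{h}}\,\big|\,X^\circ=v\big]\le e^{\|h\|^2/(2\lambda)}\qquad\text{for all }h .
\]
Conditionally on $X^\circ=v$, the signal $v+\sqrt\lambda(X-v)$ therefore has mean $v$ and is sub-Gaussian. It lies in $\cS$ by convexity. Thus $\E\|X-X^\circ\|^2\le G(\cS)/\lambda$. Moreover,
\[
I(X;X^\circ)=-\frac\lambda2\E\|X-X^\circ\|^2-\Phi(\mu)\le-\Phi(\delta_x)=\frac{\lambda M}{2}.
\]
Let $Y'$ be the channel output for the input $X$, with independent noise. Using \eqref{eq:golden} conditionally on $X^\circ$,
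\[
I(\nu)\le I(X;X^\circ)+I(X;Y'\mid X^\circ)\le\frac{\lambda M}{2}+\frac12\E\|X-X^\circ\|^2\le\frac{M}{20}+5G(\cS).
\]
Together with $M\le10I(\nu)$, this gives $M(x)\le100\,G(\cS)$ for every $x\in\cS$. The lemma follows because $R(\cS)\le\sup_xB(x)\le\sup_xM(x)$.

\section{Proof of Lemma \ref{lem:stein}}\label{app:stein}
By \eqref{eq:post}, the density of $\Gamma$ with respect to $w\times P_x$ is $L_u/\bar L$. Let $K$ be the diameter of $\cS$, and let $\bar u$ be the mean of $w$. Jensen's inequality gives $\bar L\ge\exp(\ip{\bar u-x}{W}-K^2/2)$. The density is therefore at most $\exp(\ip{u-\bar u}{W}+K^2/2)$, which is square integrable.

Let $\{\phi_j\}$ be an orthonormal basis, and put $U_j=\ip{U}{\phi_j}$ and $Z_j=\ip{\phi_j}{W}$. The sums $\sum_{j\le k}U_jZ_j$ converge to $\ip{U}{W}$ in $L^2(w\times P_x)$. By the Cauchy--Schwarz inequality, they also converge in $L^1(\Gamma)$. Regard $\E[U_j\mid Y]$ as a function of $Z_j$, with the other coordinates fixed. By \eqref{eq:post}, it is bounded and smooth, and its derivative is the posterior variance of $U_j$. Gaussian integration by parts gives $\E[U_jZ_j]=\E\,\mathrm{Var}(U_j\mid Y)$. Summing over $j$ yields $\E\ip{U}{W}=V(x)$.

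\end{document}
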